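# A linear-algebra proof of the descent formula for the primitive Eulerian polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastidas, Hohlweg and Saliola proved that the primitive Eulerian polynomial of a sharp hyperplane arrangement counts the regions in a generic halfspace by descents. Their proof uses the Greene–Zaslavsky theorem, the purity of the bounded complex, and upper sets in the weak order. We give a self-contained proof that uses none of these. It consists of one count of faces and two inner products. It also gives a formula for every simplicial arrangement and shows that sharpness is necessary.

## 1. Introduction

Let $\mathcal A$ be a finite arrangement of linear hyperplanes in $\mathbb R^n$. Its *flats* are the intersections of its hyperplanes, including $\mathbb R^n$. Ordered by inclusion, they form a lattice with least element $\bot$ and Möbius function $\mu$. The *primitive Eulerian polynomial* is
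$$P_{\mathcal A}(z)=\sum_{X\text{ flat}}|\mu(\bot,X)|\,(z-1)^{\operatorname{codim}X}.$$

The *regions* are the closures of the components of $\mathbb R^n\setminus\bigcup\mathcal A$. Their faces are the *faces* of $\mathcal A$, and the hyperplanes spanned by the facets of a region are its *walls*. The arrangement is *simplicial* if every region is a simplicial cone modulo $\bot$. It is *sharp* if, in addition, all dihedral angles of all regions are at most $\pi/2$. Reflection arrangements are sharp.

Let $\operatorname{sep}(B,C)$ be the set of hyperplanes separating the regions $B$ and $C$. The *weak order* with base $B$ is defined by $C'\preceq C$ if $\operatorname{sep}(B,C')\subseteq\operatorname{sep}(B,C)$. Let $\operatorname{des}_B(C)$ be the number of regions that $C$ covers in this order.

A halfspace $h_v=\{x:\langle v,x\rangle\le 0\}$ is *generic* if its boundary contains $\bot$ and no other flat. The vector $v$ is *very generic* if $h_v$ is generic and $v$ lies on no hyperplane of $\mathcal A$.

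**Theorem 1** (Bastidas–Hohlweg–Saliola [1, Theorem A]). *Let $\mathcal A$ be sharp, let $v$ be very generic, and let $B$ be the region containing $v$. Then*
$$P_{\mathcal A}(z)=\sum_{\text{regions }C\subseteq h_v}z^{\operatorname{des}_B(C)}.\tag{1}$$

The descent formulas of types A, B and D in [1] are special cases.

### Earlier proofs

The proof in [1, §3] has five ingredients.

1. The theorem of Greene and Zaslavsky [5, Theorem 3.2] that a generic halfspace contains $|\mu(\bot,\mathbb R^n)|$ regions.
2. Zaslavsky's theorem [7, Corollary 9.1] that the bounded complex of an affine arrangement is pure.
3. Two lemmas on the Tits product. The regions containing a face form an interval of the weak order, and a subcomplex equals its "descent set" exactly when it is pure and its regions form a nonempty upper set.
4. A partition of the faces into Boolean intervals.
5. A geometric argument that, for sharp $\mathcal A$, the regions in $h_v$ form an upper set.

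As remarked in [1], ingredients 3 and 4 can be replaced by the theorem that linear extensions of the weak order are shellings. Ehrenborg, Morel and Readdy [3, §5] had earlier proved that the complex of faces in a halfspace is shellable under a condition on dihedral angles. Douvropoulos and Josuat-Vergès [2, §5] give an order-ideal and shelling argument for reflection arrangements. I know of no earlier proof of Theorem 1 by a different route.

### What is new

We keep only ingredient 4, which we prove directly, and we apply it to all regions, including those not contained in $h_v$. The resulting identity proves the Greene–Zaslavsky count we need when it is evaluated at $z=0$. A single inequality then replaces ingredients 2, 3 and 5.

In a simplicial region each wall is opposite to one ray (modulo $\bot$). Let $U(C)$ be the set of walls of $C$ whose opposite ray is not in $h_v$. Let $D(C)$ be the set of walls that separate $C$ from $B$. On the way to Theorem 1 we obtain the following formula, which needs no hypothesis on angles.

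**Theorem 2.** *For every simplicial arrangement, every generic halfspace $h_v$ and every base region $B$,*
$$P_{\mathcal A}(z)=\sum_{C:\ U(C)\subseteq D(C)}(z-1)^{|U(C)|}\,z^{|D(C)\setminus U(C)|}.\tag{2}$$

Section 2 proves both theorems. Section 3, which is not needed for the proof, deduces that the sufficient conditions for (1) given in [1] are also necessary.

The individual devices are classical. Pushing a face in a generic direction is the usual way to compute an $h$-vector, and it is the map $F\mapsto F\overline B$ of [1]. Finding $\mu$ from an Euler relation on each flat is Zaslavsky's method [7]. Comparing signs in a basis and its dual is familiar from Langlands' combinatorial lemma and from the function $\psi_C$ of [4, Appendix A]. The inequality in Step 3 is the one used to prove that simple roots are linearly independent [6, §1.3].

## 2. The proof

### Notation

Let $\mathcal A$ be simplicial, let $h=h_v$ be generic, and let $u$ be an interior point of a region $B$. For Theorem 1 we will take $u=v$.

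Since $v$ is orthogonal to $\bot$, intersecting with the orthogonal complement of $\bot$ changes neither the hypotheses nor the two sides of (1) and (2). So assume that $\bot=\{0\}$ and that the ambient space has dimension $d\ge1$.

A region $C$ is the cone generated by a basis $r_1,\dots,r_d$. The dual basis $n_1,\dots,n_d$ consists of inward normals to its walls. Thus $\mathcal A$ is sharp exactly when, in every region, $\langle n_i,n_j\rangle\le0$ for $i\ne j$. Write
$$v=\sum_i a_in_i,\qquad u=\sum_i b_ir_i,\qquad\text{so that}\qquad a_i=\langle v,r_i\rangle,\quad b_i=\langle u,n_i\rangle .$$
No $a_i$ is zero, because $\mathbb Rr_i$ is a nonzero flat. No $b_i$ is zero, because $n_i^\perp\in\mathcal A$. Labelling the wall $n_i^\perp$ by $i$, we have
$$U=U(C)=\{i:a_i>0\},\qquad D=D(C)=\{i:b_i<0\}.$$
In this notation,
$$C\subseteq h\iff U=\varnothing,\qquad\qquad \operatorname{des}_B(C)=|D|.\tag{3}$$

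The first statement is immediate. The second is the usual description of covers, which we check for completeness. The neighbour $C^i$ of $C$ across wall $i$ is separated from $C$ by that wall alone, so $C$ covers $C^i$ when $i\in D$. Conversely, if $C'\prec C$, then some wall $i$ of $C$ separates $C'$ from $C$. This wall lies in $\operatorname{sep}(B,C)\setminus\operatorname{sep}(B,C')$, so $i\in D$ and $C'\preceq C^i$. Hence $C$ covers no other region.

### Step 1. Count the faces in $h$

Let $x$ be a relative interior point of a face $F$. For small $\varepsilon>0$, the point $x-\varepsilon u$ lies strictly on the same side as $-u$ of each hyperplane containing $F$, and strictly on the same side as $F$ of every other hyperplane. So it is interior to a region that contains $F$ and depends only on $F$. *Assign* $F$ to this region.

The faces of a region $C$ are the cones $C_I=\operatorname{cone}(r_i:i\notin I)$ for $I\subseteq\{1,\dots,d\}$, and $\operatorname{codim}C_I=|I|$. A relative interior point $x=\sum x_ir_i$ of $C_I$ has $x_i=0$ for $i\in I$ and $x_i>0$ otherwise. The coordinates of $x-\varepsilon u$ are $x_i-\varepsilon b_i$. Hence $C_I$ is assigned to $C$ exactly when $I\subseteq D$. Also, $C_I$ lies in $h$ exactly when $U\subseteq I$. By the binomial theorem,
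$$\sum_{\text{faces }F\subseteq h}(z-1)^{\operatorname{codim}F}
=\sum_C\ \sum_{U\subseteq I\subseteq D}(z-1)^{|I|}
=\sum_{C:\ U\subseteq D}(z-1)^{|U|}z^{|D\setminus U|}.\tag{4}$$

### Step 2. The left side of (4) is $P_{\mathcal A}(z)$

The left side does not depend on $u$ or $B$, so in this step we may choose them with $\langle u,v\rangle>0$. Then no region has $U=D$, since that would give
$$\langle u,v\rangle=\sum_i a_ib_i<0.$$
So every term on the right of (4) vanishes at $z=0$, and
$$\sum_{F\subseteq h}(-1)^{\dim F}=0.\tag{5}$$

Let $X\neq\{0\}$ be a flat. The faces of the arrangement cut out on $X$ by $\mathcal A$ are the faces of $\mathcal A$ contained in $X$. That arrangement is therefore simplicial, and $h\cap X$ is a generic halfspace for it, so (5) applies to it. If $m(Y)$ denotes the number of faces in $h$ whose span is the flat $Y$, we obtain
$$m(\{0\})=1,\qquad \sum_{Y\subseteq X}(-1)^{\dim Y}m(Y)=0\quad\text{for every flat }X\ne\{0\}.$$
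This is the recursion that defines the Möbius function. Hence $\mu(\bot,Y)=(-1)^{\dim Y}m(Y)$, and $m(Y)=|\mu(\bot,Y)|$. Grouping the faces on the left of (4) by their spans gives $P_{\mathcal A}(z)$. This proves Theorem 2.

### Step 3. Use sharpness

Let $\mathcal A$ be sharp and let $u=v$. Suppose a region has $U\subseteq D$, and put $p=\sum_{i\in U}a_in_i$. Then
$$0\ \ge\ \sum_{i\in U}a_ib_i\ =\ \langle p,v\rangle\ =\ \|p\|^2+\sum_{i\in U,\ j\notin U}a_ia_j\langle n_i,n_j\rangle\ \ge\ \|p\|^2 .$$
The first inequality holds because $a_i>0>b_i$ for $i\in U$. The last holds because $a_ia_j<0$ and $\langle n_i,n_j\rangle\le0$ in each term.

So $p=0$, which means $U=\varnothing$. The sum (2) therefore runs over exactly the regions with $U=\varnothing$, and each contributes $z^{|D|}$. By (3), this is Theorem 1. ∎

## 3. Converses

It is also shown in [1, §3] that (1) holds for any simplicial arrangement and any base region, provided the regions in $h_v$ form an upper set. Theorem 2 recovers this statement and gives its converse. We keep the notation of Section 2.

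**Corollary 3.** *Let $\mathcal A$ be simplicial, $h=h_v$ generic, and $B$ any region. The following are equivalent.*

- (a) *Formula (1) holds.*
- (b) *Every region with $U\subseteq D$ has $U=\varnothing$.*
- (c) *The regions in $h$ form an upper set of the weak order with base $B$.*

*Proof.* (a)⇔(b). The terms of (2) with $U=\varnothing$ sum to the right side of (1). Every other term is positive at $z=2$.

(b)⇒(c). Suppose that $C$ covers a region $C^i\subseteq h$. Then $i\in D(C)$, and the common facet $C_{\{i\}}$ lies in $h$. So $U(C)\subseteq\{i\}\subseteq D(C)$, and (b) gives $C\subseteq h$.

(c)⇒(b). Suppose that $U(C)\subseteq D(C)$. The face $F=C_{U(C)}$ lies in $h$ and is assigned to $C$. Every hyperplane containing $F$ therefore separates $C$ from $B$, and no other hyperplane separates two regions containing $F$. So every region containing $F$ is $\preceq C$. By (c), it suffices to find such a region in $h$.

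Let $G$ be a maximal face with $F\subseteq G\subseteq h$, and suppose that $G$ is not a region. In a flat of dimension $\dim G+1$ containing it, $G$ is the common facet of two faces $G+\mathbb R_{\ge0}r$ and $G+\mathbb R_{\ge0}r'$. By maximality, $r,r'\notin h$. So the segment $[r,r']$ meets the span of $G$ at a point $x\notin h$. Every hyperplane containing $G$ contains $x$. Every other hyperplane has $G$, $r$ and $r'$, and hence $x$, on one closed side. Thus $x\in G\subseteq h$, a contradiction. ∎

**Corollary 4.** *A simplicial arrangement is sharp if and only if (1) holds for every very generic $v$, with $B$ the region containing $v$.*

*Proof.* One direction is Theorem 1. For the other, suppose that some region $C$ has $\langle n_1,n_2\rangle>0$. Consider the vectors $v=\sum a_in_i$ satisfying
$$a_1>0,\qquad a_2,\dots,a_d<0,\qquad \langle v,n_1\rangle<0.$$
They form an open set. It contains $-n_2+\varepsilon(n_1-n_3-\dots-n_d)$ for small $\varepsilon>0$, so it is nonempty and contains a very generic $v$. With $u=v$ we get $U(C)=\{1\}\subseteq D(C)$. By Corollary 3, formula (1) fails for this $v$. ∎
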